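\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\nik}{\mathfrak{nik}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\vhs}{\mathfrak{vhs}}
\newcommand{\uhr}{\upharpoonright}
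\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Eventually different reals and convergence of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\IP$ be a proper forcing which has the Laver property or keeps the ground model reals non-null. We prove that the ground model $\sigma$-complete Boolean algebras have the Vitali--Hahn--Saks property in a $\IP$-generic extension if and only if the ground model reals remain non-meager. The full theorem covers a larger class of posets, including non-proper ones, and all algebras with Seever's interpolation property. In ZFC, every infinite Boolean algebra with the Nikodym or the Grothendieck property has size at least $\non(\M)$, and there is one with both properties of size at most $\max(\non(\M),\non(\SN))$, provided this cardinal is below $\aleph_\w$. We also find an extension in which the ground model power set of $\w$ has the Nikodym property but not the Grothendieck property.
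\end{abstract}

\maketitle

\section{Introduction}

By classical theorems of Nikodym and Grothendieck, a pointwise convergent sequence of measures on a $\sigma$-complete Boolean algebra is weak* convergent (\textit{the Nikodym property}), and a weak* convergent one is weakly convergent (\textit{the Grothendieck property}). The conjunction of the two is \textit{the Vitali--Hahn--Saks property}. Seever \cite{See68} obtained it from an assumption weaker than $\sigma$-completeness, the interpolation property (I). Adding a real destroys the $\sigma$-completeness of every infinite algebra of the ground model $V$, and we are interested in when the convergence theorems survive nevertheless.

For side-by-side Sacks forcing, Brech \cite{Bre06} showed that the Grothendieck property survives, and Sobota and Zdomskyy \cite{SZ17} showed that the Nikodym property does. The algebra $(\wp(\w)/Fin)^V$ in the same extension was recently studied by Manev, Sobota and Zdomskyy \cite{MSZ26}. The most general preservation theorem known to us is due to Sobota and Zdomskyy \cite[Theorem 5.3]{SZ19}: ground model $\sigma$-complete algebras keep the Vitali--Hahn--Saks property if the forcing is proper, has the Laver property, and keeps the ground model reals non-meager. In the other direction, they proved in \cite{SZ24} that a Cohen, random or unsplit real destroys both properties of all infinite ground model algebras, and that a dominating real destroys the Nikodym property. They left open whether a dominating real destroys the Grothendieck property.

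In this paper we weaken the hypotheses of \cite[Theorem 5.3]{SZ19} and turn it into an equivalence. The Laver property is replaced by \textit{the avoidance property}: there is $f\in\w^\w\cap V$ such that every real of the extension is eventually different from some ground model real below $f$. This follows from the Laver property, and it also holds whenever the ground model reals are non-null. Under this assumption alone we prove (Theorem \ref{thm:main}) that the ground model algebras with the property (I) all have the Vitali--Hahn--Saks property in $V[G]$ \emph{if and only if} every $\w$-sequence of ground model objects agrees infinitely often with a sequence from $V$. For proper posets the latter condition says exactly that the ground model reals are non-meager.

Non-meagerness is necessary with no side assumptions: without it no infinite ground model algebra has either property (Theorem \ref{thm:ed}). The avoidance property with the bound $f$ omitted is necessary too (Theorem \ref{thm:ie}). We do not have a characterization valid for all posets, but we give characterizations free of the avoidance assumption for $\w^\w$-bounding posets (Theorem \ref{thm:bounding}) and for the posets associated with $\sigma$-ideals generated by closed sets (Theorem \ref{thm:closed}).

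There are consequences for the least sizes $\nik$, $\gr$ and $\vhs$ of infinite algebras with the respective properties. All three are at least $\non(\M)$, and they are at most any $\kappa=\cof([\kappa]^\w)\ge\max(\non(\M),\non(\SN))$, where $\SN$ is the ideal of strong measure zero sets. Sobota \cite{Sob19} had proved the upper bound for $\nik$ only, under the stronger assumption $\kappa\ge\cof(\N)$. Our results answer Questions 5.5, 6.7 and 6.9 of \cite{SZ19} (we use the numbering of the arXiv version).

Section \ref{sec:measures} collects facts about measures, and Section \ref{sec:aux} contains the combinatorial tools. In Section \ref{sec:seq} we apply them to sequences of measures on ground model algebras. The main theorem and its two variants are proved in Section \ref{sec:main}, and Section \ref{sec:cons} is devoted to consequences.

\section{Measures on Boolean algebras}\label{sec:measures}

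We write $K_\A$ for the Stone space of a Boolean algebra $\A$ and $[A]$ for the clopen set given by $A\in\A$. An \textit{antichain} is a sequence of pairwise disjoint elements, possibly zero. The algebra of clopen subsets of $2^\w$ is denoted by $\C$, and $[s]$ is the basic clopen set given by $s\in2^{<\w}$.

A \textit{measure} on $\A$ is a finitely additive complex function of finite variation. We identify it with its regular Borel extension to $K_\A$, and so with an element of $C(K_\A)^*$. A sequence $\la\mu_n\ra$ is \textit{pointwise null} if $\mu_n(A)\to0$ for all $A\in\A$, and \textit{uniformly bounded} if $\sup_n\|\mu_n\|<\infty$. The Nikodym property is equivalent to the uniform boundedness of all pointwise null sequences (see \cite[Proposition 2.4]{SZ19} and its proof).

\begin{definition}
A Boolean algebra $\A$ has \textit{the property (I)} if for all countable $\mathcal L,\mathcal U\subset\A$ such that each member of $\mathcal L$ is below each member of $\mathcal U$, some element of $\A$ is above all members of $\mathcal L$ and below all members of $\mathcal U$.
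\end{definition}

Every $\sigma$-complete algebra has this property, and so does $\wp(\w)/Fin$.

In the next lemma, (1) and (2) follow at once from \cite[Lemmas 2.6 and 2.8]{SZ19}. Item (3) follows from the Dieudonn\'e--Grothendieck theorem \cite[Theorem VII.14]{Die84} and the Schur property of $\ell_1$, since uniformly bounded pointwise null sequences are weak* null.

\begin{lemma}\label{lem:facts}
Let $\A$ be a Boolean algebra.
\begin{enumerate}
\item If $\A$ fails the Vitali--Hahn--Saks property, then there are a pointwise null sequence $\la\mu_n\ra$, an antichain $\la B_n\ra$ and $\eps>0$ such that $|\mu_n(B_n)|>\eps$ for all $n$.
\item If $\la\mu_n\ra$ is pointwise null and not uniformly bounded, then there is $x\in K_\A$ each neighborhood of which contains a clopen set $B$ with $x\notin B$ and $\sup_n|\mu_n(B)|>1$.
\item Let $\la\mu_n\ra$ be pointwise null and uniformly bounded. If $\mu_n(B_n)\not\to0$ for some antichain $\la B_n\ra$, or if the $\mu_n$ are finitely supported and $\|\mu_n\|\not\to0$, then $\A$ fails the Grothendieck property.\hfill$\Box$
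\end{enumerate}
\end{lemma}

In particular, if $K_\A$ contains a non-trivial convergent sequence $x_n\to x$, then the measures $n(\delta_{x_n}-\delta_x)$ and $\delta_{x_n}-\delta_x$ show that $\A$ has neither the Nikodym nor the Grothendieck property.

\section{Auxiliary set-theoretic results}\label{sec:aux}

In Sections \ref{sec:aux} and \ref{sec:seq} we treat two situations at once. In the first, $M=V$ and we work in a generic extension $V[G]$. In the second, $M$ is the transitive collapse of an elementary submodel of $H(\theta)$, for a large regular $\theta$, and we work in $V$. Objects not said to lie in $M$ are taken from the universe in which we work. Stone spaces, category and measure are computed there as well.

We identify elements of $\C$ with their finite codes, so $\C\in M$. An open set $U\subset2^\w$ is \textit{coded in $M$} if it is the union of a subfamily of $\C$ belonging to $M$. By compactness, the family of all clopen subsets of $U$ is then in $M$.

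\subsection{Eventually different sequences}

\begin{definition}
A sequence $g\colon\w\to M$ is \textit{eventually different over $M$} if it agrees with each $\w$-sequence from $M$ at only finitely many places. A real $g\in\w^\w$ is \textit{infinitely equal over $M$} if it agrees with each $h\in\w^\w\cap M$ at infinitely many places.
\end{definition}

\begin{lemma}\label{lem:generic}
Assume that $2^\w\cap M$ is non-meager. Let $\la S_k\ra\in M$ be a sequence of non-empty sets which are at most countable in $M$, each with the discrete topology. Then $M$ meets every comeager subset of $\prod_kS_k$.
\end{lemma}
\begin{proof}
The standard homeomorphism of $\w^\w$ onto a co-countable subset of $2^\w$ shows that $\w^\w\cap M$ is non-meager. A sequence of surjections $\w\to S_k$ from $M$ induces a continuous open surjection $\w^\w\to\prod_kS_k$. It sends elements of $M$ to elements of $M$, and preimages of comeager sets under it are comeager.
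\end{proof}

The first part of the next lemma is a version of Bartoszy\'nski's characterization of $\non(\M)$ \cite{Bar87}. We include the known argument.

\begin{lemma}\label{lem:ed}\leavevmode
\begin{enumerate}
\item If no $g\in\w^\w$ is eventually different over $M$, then $2^\w\cap M$ is non-meager.
\item If $2^\w\cap M$ is non-meager and every infinite subset of $M$ has infinite intersection with a set countable in $M$, then no sequence is eventually different over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) First let $u$ be a function from an infinite $Y\subset\w$ into a set countable in $M$, and let $u_n$ be its restriction to the first $n+1$ elements of $Y$. There is a sequence $\la v_n\ra\in M$ of finite partial functions on $\w$ with $|v_n|=n+1$ and $v_n=u_n$ infinitely often. In $M$, pick distinct $k_n\in\operatorname{dom}v_n$ and a sequence $v$ with $v(k_n)=v_n(k_n)$. Then $v$ agrees with $u$ at infinitely many points of $Y$.

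Let $F\subset2^\w$ be meager. By \cite[Theorem 5.2]{Bla10}, there are $x\in2^\w$ and a partition of $\w$ into finite intervals $I_n$ such that no element of $F$ agrees with $x$ on infinitely many $I_n$. By the assumption, there is an increasing $h\in\w^\w\cap M$ with $h(k)>k$ such that $[k,h(k))$ contains some $I_n$ for infinitely many $k$. Put $j_0=0$ and $j_{l+1}=h(j_l)$. If $j_l\le k<j_{l+1}$, then $[k,h(k))\subset[j_l,j_{l+2})$. So for some $e<2$ infinitely many of the disjoint intervals $L_l=[j_{2l+e},j_{2l+e+2})$ contain some $I_n$. Apply the first paragraph to the function $l\mapsto x\uhr L_l$ on the set of such $l$. We obtain $y\in2^\w\cap M$ agreeing with $x$ on infinitely many $I_n$, so $y\notin F$.

(2) Let $g\colon\w\to M$. Its graph is an infinite subset of $M$, so there is a set $S$, countable in $M$, with $g(n)\in S$ for infinitely many $n$. Comeager many elements of $S^\w$ agree with $g$ infinitely often, and Lemma \ref{lem:generic} applies.
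\end{proof}

\subsection{The avoidance property}

\begin{definition}\label{def:avoid}
Let $f\colon\w\to\w+1$ be in $M$. We say that $M$ \textit{avoids below $f$} if for every $g\in\w^\w$ there is $x\in M\cap\prod_nf(n)$ such that $x(n)\ne g(n)$ for almost all $n$. If this holds for some $f\in\w^\w\cap M$, then $M$ has \textit{the avoidance property}.
\end{definition}

Note that $M$ avoids below the constant function $\w$ if and only if there is no infinitely equal real over $M$.

\begin{lemma}\label{lem:examples}
If $\IP$ has the Laver property, or if $2^\w\cap V$ is non-null in $V[G]$, then $V$ has the avoidance property in the $\IP$-generic extension $V[G]$.
\end{lemma}
\begin{proof}
In the first case let $f(n)=n+2$. Given $g$, the Laver property yields $H\in V$ with $|H(n)|\le n+1$ and $\min(g(n),n+2)\in H(n)$ for all $n$. Put $x(n)=\min(f(n)\setminus H(n))$.

In the second case let $f(n)=2^n$ and identify $\prod_nf(n)$ with $2^\w$ as a measure space. By the Borel--Cantelli lemma, the set of its elements agreeing infinitely often with a given $g$ is null, so it omits some $x\in V\cap\prod_nf(n)$.
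\end{proof}

The next lemma uses the usual coding of slaloms by functions (cf. \cite{Bar87}). Partition $\w$ into consecutive intervals $J_k$ with $|J_k|=2^k$, and put $T^f_k=\prod_{n\in J_k}f(n)$.

\begin{lemma}\label{lem:select}
Assume that $M$ avoids below $f$. Let $\la D_{k,t}\colon k\in\w,\ t\in T_k^f\ra\in M$ be such that for each $k$ the sets $D_{k,t}\in\C$ are pairwise disjoint. Then for every Borel probability measure $\rho$ on $2^\w$ there is $\la t_k\ra\in M\cap\prod_kT^f_k$ with $\rho(D_{k,t_k})\le2^{-k}$ for almost all $k$.
\end{lemma}
\begin{proof}
Fewer than $2^k$ elements $t\in T_k^f$ satisfy $\rho(D_{k,t})>2^{-k}$. Include them all in a list $\la s_n\colon n\in J_k\ra$ of elements of $T_k^f$, and put $g(n)=s_n(n)$. Take $x\in M\cap\prod_nf(n)$ eventually different from $g$. For almost all $k$, the function $t_k=x\uhr J_k$ is not on the $k$-th list.
\end{proof}

Brian and Dow \cite{BD} studied families of open sets which split all convergent sequences of reals, and obtained such families by choosing open sets at random. The following definition and proposition are counterparts of these ideas for measures.

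\begin{definition}\label{def:split}
We say that $M$ \textit{splits measures} if, whenever Borel probability measures $\rho_n$ on $2^\w$ are concentrated on pairwise disjoint clopen sets and converge weak* to $\rho$, there is an open set $U$ coded in $M$ such that $\limsup_n\rho_n(U)>\rho(U)$.
\end{definition}

\begin{proposition}\label{prop:split}
If $2^\w\cap M$ is non-meager and $M$ has the avoidance property, then $M$ splits measures.
\end{proposition}
\begin{proof}
Let $M$ avoid below $f\in\w^\w\cap M$. Let $\rho_n\to\rho$ be as in Definition \ref{def:split}, with $\rho_n(B_n)=1$ for an antichain $\la B_n\ra$ in $\C$. Let $S_k$ be the set of all families $\la D_t\colon t\in T_k^f\ra$ of pairwise disjoint clopen sets. As $T_k^f$ is finite, $S_k$ is countable in $M$.

Comeager many $\la D_{k,t}\ra\in\prod_kS_k$ have the property that, for infinitely many $k$, all the sets $D_{k,t}$ belong to $\{B_n\colon n\ge k\}$. By Lemma \ref{lem:generic}, there is such a family in $M$. Lemma \ref{lem:select} gives $\la t_k\ra\in M$ and $k_0\ge2$ with $\rho(D_{k,t_k})\le2^{-k}$ for $k\ge k_0$. The set $U=\bigcup_{k\ge k_0}D_{k,t_k}$ is coded in $M$ and $\rho(U)\le1/2$. It contains infinitely many $B_n$, so $\limsup_n\rho_n(U)=1$.
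\end{proof}

\section{Ground model algebras and sequences of measures}\label{sec:seq}

\subsection{Preserving the properties}

We begin with antichains which belong to $M$. The proof combines the almost disjoint family argument (see \cite[Lemma 2.1]{Bre06} and \cite[Lemmas 2.9 and 4.4]{SZ19}) with the classical category proof of Schur's theorem.

\begin{lemma}\label{lem:antichain}
Assume that $2^\w\cap M$ is non-meager and that $\A\in M$ has the property (I) in $M$. If $\la\mu_n\ra$ is a pointwise null sequence of measures on $\A$ and $\la A_k\ra\in M$ is an antichain in $\A$, then $\lim_k\sup_n|\mu_n(A_k)|=0$.
\end{lemma}
\begin{proof}
Suppose that $Y=\{k\colon\sup_n|\mu_n(A_k)|>\eta\}$ is infinite for some $\eta>0$. By Lemma \ref{lem:generic}, there is $c\in M\cap\prod_k2^k$ such that every $s\in2^{<\w}$ is extended by $c(k)$ for some $k\in Y$. For $z\in2^\w$ put $H_z=\{k\colon c(k)=z\uhr k\}$. Each of the open sets $\bigcup\{[c(k)]\colon k\in Y,\ k\ge m\}$ is dense, so $H_z\cap Y$ is infinite for comeager many $z$.

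In $M$, construct elements $E_s\in\A$ for $s\in2^{<\w}$ such that $E_\emptyset=1$, each $E_s$ is the disjoint union of $E_{s0}$ and $E_{s1}$, and $A_k\le E_s$ whenever $s\subset c(k)$. To split $E_s$, use (I) to separate $\{A_k\colon s0\subset c(k)\}$ from $\{A_k\colon s1\subset c(k)\}$. The closed sets $R_z=\bigcap_m[E_{z\uhr m}]\subset K_\A$ are pairwise disjoint, so all but countably many of them are null for every $|\mu_n|$. We may therefore fix $z\in2^\w\cap M$ such that $H=H_z$ has infinite intersection with $Y$ and $|\mu_n|(R_z)=0$ for all $n$.

Let $X\in\wp(H)\cap M$. If $k\in X$ and $k\ge m$, then $A_k\le E_{z\uhr m}$. Hence (I), applied in $M$, gives $E\in\A$ such that $A_k\le E$ for $k\in X$, $A_k\wedge E=0$ for $k\notin X$, and
\[E\le E_{z\uhr m}\vee\bigvee_{k<m}A_k\quad\text{for all }m.\]
Then $[E]\setminus\bigcup_{k\in X}[A_k]\subset R_z$, and so
\[\sum_{k\in X}\mu_n(A_k)=\mu_n(E)\longrightarrow0\quad\text{as }n\to\infty.\]
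It follows that the non-meager subset $\wp(H)\cap M$ of $\wp(H)$ is covered by the sets
\[F_N=\Big\{X\subset H\colon\ \Big|\sum_{k\in X}\mu_n(A_k)\Big|\le\eta/2\text{ for all }n\ge N\Big\}.\]
They are closed, since $\sum_k|\mu_n(A_k)|<\infty$ for each $n$. So there are $N$, $m$ and $X_0\subset H\cap m$ such that $F_N$ contains every $X\subset H$ with $X\cap m=X_0$. Comparing $X_0$ with $X_0\cup\{k\}$, we get $|\mu_n(A_k)|\le\eta$ for all $n\ge N$ and $k\in H\setminus m$. For each $n<N$ we have $\lim_k\mu_n(A_k)=0$. Thus $H\cap Y$ is finite, a contradiction.
\end{proof}

\begin{lemma}\label{lem:open}
Let $M$, $\A$ and $\la\mu_n\ra$ be as in Lemma \ref{lem:antichain}. Let $\pi\colon\C\to\A$ be a homomorphism in $M$, let $U$ be an open set coded in $M$, and let $\eta>0$. Then there is a clopen $F\subset U$ such that $|\mu_n(\pi(E))|\le\eta$ for all $n$ and all clopen $E\subset U\setminus F$.
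\end{lemma}
\begin{proof}
Let $S\in M$ be the family of clopen subsets of $U$. If there is no such $F$, then every finite sequence $\la E_i\colon i<k\ra$ in $S$ can be extended by some $E_k\in S$ so that $A_k=\pi(E_k\setminus\bigcup_{i<k}E_i)$ satisfies $\sup_n|\mu_n(A_k)|>\eta$. Hence, for comeager many $\la E_k\ra\in S^\w$, this inequality holds for infinitely many $k$. By Lemma \ref{lem:generic}, one such sequence is in $M$. The antichain $\la A_k\ra$ obtained from it contradicts Lemma \ref{lem:antichain}.
\end{proof}

\begin{theorem}\label{thm:pres}
Assume that no sequence is eventually different over $M$ and that $M$ splits measures. Then every $\A\in M$ which has the property (I) in $M$ has the Vitali--Hahn--Saks property.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ed}(1), $2^\w\cap M$ is non-meager. Suppose that $\la\mu_n\ra$, $\la B_n\ra$ and $\eps$ are as in Lemma \ref{lem:facts}(1). Some sequence from $M$ agrees with $\la B_n\ra$ infinitely often. Passing to a subsequence, we may thus assume that all $B_n$ lie in a subalgebra of $\A$ which is countable in $M$. This subalgebra is the range of a homomorphism $\pi\colon\C\to\A$ from $M$. Choose preimages of the $B_n$ and subtract from each the preceding ones. This gives an antichain $\la D_n\ra$ in $\C$ with $\pi(D_n)=B_n$.

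Regard $\nu_n=\mu_n\circ\pi$ as a Borel measure on $2^\w$ and put
\[\rho_n(E)=|\nu_n|(E\cap D_n)\big/|\nu_n|(D_n).\]
Then $\rho_n$ is a probability measure concentrated on $D_n$, and $\rho_n\le|\nu_n|/\eps$. Passing to a subsequence again, assume that $\la\rho_n\ra$ converges weak* to some $\rho$.

Let $U$ be an open set coded in $M$, let $\eta>0$, and take $F$ from Lemma \ref{lem:open}. The set $U\setminus F$ is open and $|\nu_n(E)|\le\eta$ for all its clopen subsets $E$, so $|\nu_n|(U\setminus F)\le4\eta$ for every $n$. Therefore
\[\limsup_n\rho_n(U)\le\lim_n\rho_n(F)+4\eta/\eps\le\rho(U)+4\eta/\eps.\]
As $\eta$ and $U$ were arbitrary, $M$ does not split measures, a contradiction.
\end{proof}

\subsection{Destroying the properties}

Let $\A\in M$ be infinite. If $\A$ is superatomic in $M$, then in $M$ its Stone space is scattered, and so contains a non-trivial convergent sequence. That sequence still converges outside $M$, so $\A$ has neither of the two properties. In the next two proofs we may therefore assume that, in $M$, the algebra $\C$ is a subalgebra of $\A$.

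Sobota \cite{Sob19} (see also \cite{SZ24}) used Josefson--Nissenzweig sequences together with a dominating function to refute the Nikodym property. We use Rademacher sequences, for which Bessel's inequality bounds the number of large values. For this reason an eventually different function suffices.

\begin{theorem}\label{thm:ed}
If $2^\w\cap M$ is meager, then no infinite Boolean algebra $\A\in M$ has the Nikodym property or the Grothendieck property.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ed}(1), some $g\in\w^\w$ is eventually different over $M$. Partition $\w$ into consecutive intervals $I_n$ with $|I_n|=(n+1)^4$.

Work in $M$, and fix an antichain $\la B_n\ra$ of non-zero elements of $\C\subset\A$. For each $n$ there are a probability measure $\lambda_n$ on $\A$ and elements $R_{n,t}\le B_n$, $t\in\w^{I_n}$, which are $\lambda_n$-independent and of measure $1/2$. Indeed, identify $B_n$ with the Cantor set, take the product measure and the coordinate sets, and extend the measure from $\C$ to $\A$ by the Hahn--Banach theorem. Put
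\[\mu_{n,t}(A)=\lambda_n(A\wedge R_{n,t})-\lambda_n(A\setminus R_{n,t}).\]
These measures have norm $1$. For fixed $n$ the functions $2\chi_{[R_{n,t}]}-1$ are orthonormal in $L_2(\lambda_n)$, so $\sum_t|\mu_{n,t}(A)|^2\le1$ for every $A\in\A$. Thus, given $A$, at most $(n+1)^4$ elements $t$ satisfy $|\mu_{n,t}(A)|\ge(n+1)^{-2}$. Include them in a list $\la t_i\colon i\in I_n\ra$ of elements of $\w^{I_n}$ and put $h_A(i)=t_i(i)$. This defines $h_A\in\w^\w\cap M$.

Now leave $M$ and put $\mu_n=\mu_{n,g\uhr I_n}$. For each $A\in\A$ the function $g$ is eventually different from $h_A$. So for almost all $n$ the restriction $g\uhr I_n$ is not on the $n$-th list, and hence $|\mu_n(A)|<(n+1)^{-2}$. It follows that $\la(n+1)\mu_n\ra$ is pointwise null and not uniformly bounded, and the Nikodym property fails. The elements $R_{n,g\uhr I_n}$ form an antichain and $\mu_n(R_{n,g\uhr I_n})=1/2$, so the Grothendieck property fails by Lemma \ref{lem:facts}(3).
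\end{proof}

Two successive infinitely equal reals produce a Cohen real \cite{Bar87}, whereas one need not \cite{Zap14}. The next proof shows that one is enough to produce a measure vanishing on all ground model meager sets.

\begin{theorem}\label{thm:ie}
If there is an infinitely equal real over $M$, then no infinite Boolean algebra $\A\in M$ has the Grothendieck property.
\end{theorem}
\begin{proof}
Let $S_k$ be the countable set of all families of exactly $2^k$ partial functions from $\w$ to $2$ whose domains are pairwise disjoint non-empty finite intervals contained in $[k,\infty)$. There is $g\in\prod_kS_k$ which agrees infinitely often with each element of $M\cap\prod_kS_k$.

Choose $\sigma_k\in g(k)$ uniformly and independently at random. Call $k$ \textit{free} if the domain of $\sigma_k$ is disjoint from the domains of all $\sigma_j$ with $j<k$. Let $y\in2^\w$ be the union of the $\sigma_k$ for free $k$, extended by zeros, and let $\nu$ be the distribution of $y$.

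For $j<k$ let $p_{j,k}$ be the probability that the domains of $\sigma_j$ and $\sigma_k$ meet. If two intervals meet, then one contains the left endpoint of the other. So at most $2^j+2^k$ pairs from $g(j)\times g(k)$ have intersecting domains, and $p_{j,k}\le2^{1-j}$. For fixed $j$ we have $p_{j,k}=0$ for all large $k$. Hence $\sum_{j<k}p_{j,k}\to0$, and the probability that $k$ is free tends to $1$.

Let $O$ be a dense open set coded in $M$. For each $m$ there are $m'>m$ and $\sigma\colon[m,m')\to2$ such that every point extending $\sigma$ is in $O$; to see this, treat the $2^m$ possible initial segments one after another. So there is $h\in M\cap\prod_kS_k$ such that all members of all $h(k)$ have this property. If $g(k)=h(k)$ and $k$ is free, then $y\in O$. Since $g(k)=h(k)$ infinitely often, $\nu(O)=1$.

In $M$, take an ideal of $\A$ maximal among those meeting $\C$ only in $0$, and let $\mathcal B$ be the quotient algebra. By maximality, $\C$ is a dense subalgebra of $\mathcal B$. For $s\in2^{<\w}$ pick ultrafilters $u_s\ni[s0]$ and $v_s\ni[s1]$ on $\mathcal B$, regarded as points of $K_\A$, and put
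\[\mu_n=\sum_{s\in2^n}\nu([s])(\delta_{u_s}-\delta_{v_s}).\]
Then $\|\mu_n\|=2$. Given $A\in\A$, say that $s$ \textit{decides} $A$ if in $\mathcal B$ the element $[s]$ is below the image of $A$ or disjoint from it. The union $O$ of all such $[s]$ is dense, open and coded in $M$. The sets $W_n=\bigcup\{[s]\colon s\in2^n\text{ does not decide }A\}$ decrease to $2^\w\setminus O$, so $|\mu_n(A)|\le\nu(W_n)\to0$. Now apply Lemma \ref{lem:facts}(3).
\end{proof}

\section{Main result}\label{sec:main}

Below, $\sigma$-completeness and the property (I) of a ground model algebra are always meant in $V$.

\begin{theorem}\label{thm:main}
Let $\IP\in V$ be any notion of forcing and $G$ a $\IP$-generic filter over $V$. Assume that $V$ has the avoidance property in $V[G]$; this is so if $\IP$ has the Laver property or if $2^\w\cap V$ is non-null in $V[G]$. Then the following are equivalent in $V[G]$:
\begin{enumerate}
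\item no sequence is eventually different over $V$;
\item every ground model algebra with the property (I) has the Vitali--Hahn--Saks property;
\item every ground model $\sigma$-complete algebra has the Nikodym property;
\item every ground model $\sigma$-complete algebra has the Grothendieck property.
\end{enumerate}
If $\IP$ is proper, then they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{4}
\item some infinite ground model algebra has the Nikodym property or the Grothendieck property;
\item $2^\w\cap V$ is non-meager.
\end{enumerate}
The avoidance property is used only in the implication (1)$\Rightarrow$(2).
\end{theorem}
\begin{proof}
The sufficient conditions for the avoidance property are given by Lemma \ref{lem:examples}. Assume (1). By Lemma \ref{lem:ed}(1) and Proposition \ref{prop:split}, $V$ splits measures, so Theorem \ref{thm:pres} gives (2). Clearly (2) implies (3) and (4), and each of these implies (5). Theorem \ref{thm:ed} shows that (5) implies (6).

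Assume (3) or (4), so that (6) holds. To get (1) from Lemma \ref{lem:ed}(2), we must exclude an infinite set $X\subset V$ having finite intersection with every set countable in $V$. Given such an $X$, take $\Gamma\in V$ containing it. In $V$, the set $\Gamma$ is uncountable and its countable and co-countable subsets form a $\sigma$-complete algebra $\A$. If $x_n\in X$ are distinct, then the principal ultrafilters of the $x_n$ converge in $K_\A$ to the ultrafilter of co-countable sets. This contradicts both (3) and (4).

Finally, if $\IP$ is proper, then every countable subset of $V$ in $V[G]$ is contained in a set countable in $V$. So (6) implies (1) by Lemma \ref{lem:ed}(2).
\end{proof}

\begin{remark}
The theorem of \cite{SZ19} is the implication (6)$\Rightarrow$(2) for proper posets with the Laver property and $\sigma$-complete algebras. Our class is larger even among proper posets. The statement $\cof(\M)=\non(\N)=\w_1<\cof(\N)$ can be forced over a model of CH by a countable support iteration of proper posets of length $\w_2$ (see \cite[Chapter 7]{BJ95}). Take as the ground model an intermediate model of CH containing a dominating family, a non-meager set and a non-null set of the final model. The rest of the iteration satisfies the assumption of Theorem \ref{thm:main} and (6). It does not have the Laver property: being $\w^\w$-bounding, it would then have the Sacks property and force $\cof(\N)=\w_1$.
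\end{remark}

By Theorem \ref{thm:ie}, the avoidance property cannot simply be dropped, since Cohen forcing satisfies (1). For two classes of posets we can say exactly what should replace it.

\subsection{Bounding posets}

\begin{theorem}\label{thm:bounding}
Let $\IP$ be $\w^\w$-bounding. Then, in $V[G]$, each of the conditions (2) and (4) of Theorem \ref{thm:main} holds if and only if no sequence is eventually different over $V$ and $V$ splits measures.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:pres} and the implication (4)$\Rightarrow$(1), it remains to show that (4) fails if $V$ does not split measures. Let $\rho_n\to\rho$ witness the latter, with $\rho_n(B_n)=1$ for an antichain $\la B_n\ra$ in $\C$. Then $\liminf_n\rho_n(K)\ge\rho(K)$ for every compact $K$ coded in $V$.

Let $E$ be a Borel set coded in $V$. It is the projection of a closed set $F\subset2^\w\times\w^\w$ coded in $V$. By capacitability, for each $\eta>0$ there is $h\in\w^\w$ such that the projection $K$ of $\{(x,y)\in F\colon y\le h\}$ satisfies $\rho(K)>\rho(E)-\eta$. As $\IP$ is $\w^\w$-bounding, we may take $h\in V$, and then $K$ is a compact set coded in $V$. Hence $\liminf_n\rho_n(E)\ge\rho(E)$. The same applies to the complement of $E$, so $\rho_n(E)\to\rho(E)$.

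Thus, by reinterpreting Borel codes, $\la\rho_n-\rho\ra$ defines a uniformly bounded pointwise null sequence on the $\sigma$-complete algebra of Borel subsets of $2^\w$ of the model $V$. Since $(\rho_n-\rho)(B_n)\to1$, Lemma \ref{lem:facts}(3) applies.
\end{proof}

\subsection{Ideals generated by closed sets}

Let $\I$ be a $\sigma$-ideal on a Polish space which is $\sigma$-generated by closed sets. Let $\IP_\I$ be the poset of Borel sets outside $\I$, ordered by inclusion. Sacks, Miller and Cohen forcing are of this form. We use the following known facts. Every condition contains a $G_\delta$ condition (Solecki \cite{Sol94}). The poset $\IP_\I$ is proper and keeps the ground model reals non-meager, and each name for a point of a Polish space is, on a dense set of conditions, a ground model Borel function of the generic point (Zapletal \cite[Sections 2.3 and 4.1]{Zap08}).

Call a set \textit{$\I$-perfect} if none of its non-empty relatively open subsets is in $\I$. Unions of $\I$-perfect sets are $\I$-perfect, and so is any set with a dense $\I$-perfect subset. Every set outside $\I$ has a non-empty relatively closed $\I$-perfect subset. In an $\I$-perfect $G_\delta$ set the members of $\I$ are relatively meager, so its dense $G_\delta$ subsets are again $\I$-perfect. As Borel functions are continuous on dense $G_\delta$ sets, below any condition there is an $\I$-perfect $G_\delta$ condition $\Omega$ on which a given name is read by a continuous function.

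\begin{lemma}\label{lem:fusion}
Let $\Omega$ be a non-empty $\I$-perfect $G_\delta$ set. Let $y\mapsto\rho_y$ be a weak* continuous map from $\Omega$ to the probability measures on $2^\w$, and let $y\mapsto B_n^y\in\C$, $n\in\w$, be locally constant maps with $\lim_n\rho_y(B^y_n)=0$ for all $y$. Suppose that $\ZZ$ is a family of $\I$-perfect subsets of $\Omega$ such that $\emptyset\in\ZZ$ and, for each $Z\in\ZZ$:
\begin{itemize}
\item[(a)] every non-empty open $O\subset\Omega$ contains a non-empty set $F$ with $Z\cup F\in\ZZ$;
\item[(b)] the set of $y$ with $\liminf_n\sup_{z\in Z}\rho_z(B_n^y)=0$ is dense in $\Omega$ (where $\sup\emptyset=0$).
\end{itemize}
Then there are an open $U\subset2^\w$ and a condition $\Omega'\subset\Omega$ such that every $y\in\Omega'$ satisfies $\rho_y(U)\le1/2$ and $B_n^y\subset U$ for infinitely many $n$.
\end{lemma}
\begin{proof}
List all pairs $(O,N)$, where $O$ is from a countable base of $\Omega$ and $N\in\w$, each infinitely often. We build increasing sequences of sets $Z_l\in\ZZ$ and $U_l\in\C$ with $r_l=\sup_{z\in Z_l}\rho_z(U_l)<1/2$. Start with $U_0=\emptyset$ and any non-empty $Z_0\in\ZZ$.

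Let $(O,N)$ be the $l$-th pair. If $O\cap Z_l=\emptyset$, change nothing. Otherwise fix $r\in(r_l,1/2)$. The set $\{y\in O\colon\rho_y(U_l)<r\}$ is open and non-empty, so it contains a point $y$ as in (b) for $Z_l$. Choose $n\ge N$ such that $U_{l+1}=U_l\cup B_n^y$ satisfies $\rho_z(U_{l+1})<r$ for all $z\in Z_l\cup\{y\}$. Obtain $Z_{l+1}=Z_l\cup F$ by applying (a) to the open set
\[\{z\in O\colon\ \rho_z(U_{l+1})<r\text{ and }B_n^z=B_n^y\}.\]

Let $U=\bigcup_lU_l$ and let $Z$ be the closure of $\bigcup_lZ_l$ in $\Omega$. Then $Z$ is an $\I$-perfect $G_\delta$ set. By continuity, $\rho_z(U_l)\le1/2$ for all $z\in Z$ and all $l$, so $\rho_z(U)\le1/2$. By the construction, for each $N$ the relatively open set $\{z\in Z\colon B_n^z\subset U\text{ for some }n\ge N\}$ is dense in $Z$. Let $\Omega'$ be the intersection of these sets.
\end{proof}

\begin{lemma}\label{lem:cohen}
Assume that $V[G]$ contains no Cohen real over $V$. Let $\la L_i\ra\in V$ be a sequence of non-empty perfect subsets of $2^\w$, and let $x\in2^\w\cap V[G]$. Then there is a sequence $\la D_i\ra\in V$ of clopen sets such that $D_i\cap L_i\ne\emptyset$ and $x\notin D_i$ for all $i$.
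\end{lemma}
\begin{proof}
In $V$, we recursively define functions $\psi_i\colon2^\w\to2^{<\w}$, each locally constant off one point. Choose a clopen set $E_i$ meeting $L_i$ on which all $\psi_j$, $j<i$, are constant, and let $p_i$ be the concatenation of their values there. Choose pairwise disjoint clopen sets $D_{i,s}\subset E_i$, $s\in2^{<\w}$, which meet $L_i$ and converge to a single point. Let $\psi_i$ be equal to $s$ on $D_{i,s}$ and to the empty sequence elsewhere.

Suppose that the conclusion fails, and let $c$ be the concatenation of $\psi_0(x),\psi_1(x),\dots$ Given a dense set $\mathcal D\subset2^{<\w}$ in $V$, choose $\la s_i\ra\in V$ with $p_i{}^\frown s_i\in\mathcal D$. Then $x\in D_{i,s_i}$ for some $i$, so $c$ extends $p_i{}^\frown s_i$. Hence $c$ is infinite and is a Cohen real over $V$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $\I$ be as above and let $\A\in V$ be an infinite algebra with the property (I).
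\begin{enumerate}
\item $\IP_\I$ forces that $\A$ has the Grothendieck property if and only if it adds no infinitely equal real. In this case it forces that $\A$ has the Vitali--Hahn--Saks property.
\item $\IP_\I$ forces that $\A$ has the Nikodym property if and only if it adds no Cohen real.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Theorem \ref{thm:ie} and \cite[Theorem 1.1]{SZ24}, respectively. For sufficiency, note that $\IP_\I$ adds no eventually different sequence, by Lemma \ref{lem:ed}(2).

(1) By Theorem \ref{thm:pres}, it suffices to force that $V$ splits measures. So take a condition and names for a probability measure $\rho$ on $2^\w$ and an antichain $\la B_n\ra$ in $\C$. It is enough to find an open $U$ and a stronger condition forcing that $\rho(U)\le1/2$ and that $U$ contains infinitely many $B_n$. Pass to a condition $\Omega$ on which the names are read by continuous maps $y\mapsto\rho_y$ and $y\mapsto\la B_n^y\ra$, with every $\la B^y_n\ra$ an antichain. We only need a family $\ZZ$ as in Lemma \ref{lem:fusion}.

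Fix a countable dense $Q\subset\Omega$. Let $\ZZ$ consist of the $\I$-perfect sets $Z\subset\Omega$ such that for every $y\in Q$ the numbers $\sup_{z\in Z}\rho_z(B_n^y)$ tend to $0$ along some infinite set $X_y\subset\w$. Then (b) holds. To check (a), fix $Z$, the sets $X_y$, and $O$. List $Q$ as $\la y_k\ra$, with each point repeated infinitely often. In the extension $V$ avoids below $f\equiv\w$, so Lemma \ref{lem:select} applies to the families $\{B_n^{y_k}\colon n\in X_{y_k},\ n\ge k\}$, indexed by the countably infinite sets $T^f_k$. Deciding its outcome by a condition contained in $O$, we get in $V$ numbers $k_0$ and $n_k\in X_{y_k}\setminus k$ such that
\[\{z\in O\colon\ \rho_z(B_{n_k}^{y_k})\le2^{-k}\text{ for all }k\ge k_0\}\notin\I.\]
If $F$ is a non-empty $\I$-perfect subset of this set, then the sets $\{n_k\colon y_k=y\}$, $y\in Q$, witness that $Z\cup F\in\ZZ$.

(2) We claim that the following is forced:
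\begin{itemize}
\item[$(*)$] if $x\in2^\w$ and $B_n\subset[x\uhr n]\setminus\{x\}$ are clopen, then some open set $U$ coded in $V$ omits $x$ and contains $B_n$ for infinitely many $n$.
\end{itemize}
Read names for these objects continuously on a condition $\Omega$, as $\varphi(y)$ and $B_n^y\subset[\varphi(y)\uhr n]\setminus\{\varphi(y)\}$. If $\varphi$ has a constant value $x$ on a non-empty open subset of $\Omega$, then this subset forces that $U=2^\w\setminus\{x\}$ works. Otherwise put $\rho_y=\delta_{\varphi(y)}$, and let $\ZZ$ consist of the $\I$-perfect sets $Z\subset\Omega$ for which $\varphi^{-1}\big[\overline{\varphi[Z]}\big]$ is nowhere dense in $\Omega$. For $y$ outside this preimage, almost all $B_n^y$ miss $\varphi[Z]$, so (b) holds.

To check (a), fix $O$ and let $\la O_i\ra$ be a base of $\Omega$ consisting of non-empty sets. The sets $L_i=\overline{\varphi[O_i]}$ are perfect. Deciding the outcome of Lemma \ref{lem:cohen} below $O$, we get in $V$ a closed set $K=2^\w\setminus\bigcup_iD_i$ which contains no $L_i$ and satisfies $O\cap\varphi^{-1}[K]\notin\I$. The closed set $\varphi^{-1}[K]$ contains no $O_i$, so it is nowhere dense. Any non-empty $\I$-perfect $F\subset O\cap\varphi^{-1}[K]$ is therefore as required. Now Lemma \ref{lem:fusion} yields $(*)$.

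Suppose that in $V[G]$ a sequence $\la\mu_n\ra$ on $\A$ is pointwise null and not uniformly bounded. By properness, it is not uniformly bounded on some subalgebra countable in $V$. This subalgebra is the range of a homomorphism $\pi\colon\C\to\A$ from $V$. Lemma \ref{lem:facts}(2), applied to $\la\mu_n\circ\pi\ra$, gives $x\in2^\w$ and clopen sets $B_k\subset[x\uhr k]\setminus\{x\}$ with $\sup_n|\mu_n(\pi(B_k))|>1$. Take $U$ from $(*)$. Every clopen $F\subset U$ omits $x$, so it misses almost all $B_k$. This contradicts Lemma \ref{lem:open} for $\eta=1$.
\end{proof}

\begin{question}
Does Theorem \ref{thm:bounding} hold for posets which are not $\w^\w$-bounding?
\end{question}

\section{Consequences}\label{sec:cons}

\subsection{Cardinal characteristics of the continuum}

Clearly $\nik,\gr\le\vhs$. Recall that $\mathfrak b$, $\mathfrak s$ and $\cov(\N)$ are at most $\non(\M)$, that $\non(\SN)\le\non(\N)$, and that $\non(\M),\non(\N)\le\cof(\N)$.

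\begin{theorem}\label{thm:zfc}\leavevmode
\begin{enumerate}
\item $\non(\M)\le\min(\nik,\gr)$.
\item If $\max(\non(\M),\non(\SN))\le\kappa=\cof([\kappa]^\w)$, then $\vhs\le\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\A$ be infinite with $|\A|<\non(\M)$. Take $N\prec H(\theta)$ of size $|\A|$ with $\A\cup\{\A\}\subset N$. Its collapse $M$ contains an isomorphic copy of $\A$, and $2^\w\cap M$ is meager. Apply Theorem \ref{thm:ed}.

(2) Fix a set $X\subset2^\w$ of size at most $\kappa$ which is neither meager nor of strong measure zero. Let $\la k_n\ra$ be such that $X\not\subset\bigcup_n[s_n]$ whenever $s_n\in2^{k_n}$ for all $n$. Build an increasing chain $\la N_\alpha\colon\alpha<\w_1\ra$ of elementary submodels of $H(\theta)$ of size $\kappa$ such that $X\cup\{\la k_n\ra\}\subset N_0$ and $N_{\alpha+1}$ includes a cofinal subset of $[N_\alpha]^\w$. Let $M$ be the collapse of the union of the chain.

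Every countable subset of $M$ is contained in a set countable in $M$, and $X\subset M$. So no sequence is eventually different over $M$, by Lemma \ref{lem:ed}(2). The sequences $\la x\uhr k_n\colon n\in\w\ra$ for $x\in X$ show that $M$ avoids below $n\mapsto2^{k_n}$. By Proposition \ref{prop:split} and Theorem \ref{thm:pres}, the algebra $\wp(\w)\cap M$ has the Vitali--Hahn--Saks property. It is infinite and of size at most $\kappa$.
\end{proof}

Since $\cof([\aleph_n]^\w)=\aleph_n$ for $1\le n<\w$, we obtain exact values in many models.

\begin{corollary}
If $\non(\SN)\le\non(\M)<\aleph_\w$, then $\nik=\gr=\vhs=\non(\M)$. In particular, if $\non(\M)=\non(\N)=\w_1$, then there is a Grothendieck space $C(K)$ of density $\w_1$.
\end{corollary}

The three parts of the next corollary answer Questions 5.5, 6.9 and 6.7 of \cite{SZ19}, respectively. The first also answers the question of \cite{SZ24} about dominating reals.

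\begin{corollary}\leavevmode
\begin{enumerate}
\item After adding a dominating real, and in particular in the Laver model, no infinite ground model algebra has the Grothendieck property.
\item $\mathfrak b\le\gr$ holds in ZFC.
\item It is consistent that $\gr\le\vhs<\mathfrak a$.
\end{enumerate}
\end{corollary}
\begin{proof}
A dominating real makes the ground model reals meager, so (1) follows from Theorem \ref{thm:ed}. Item (2) follows from Theorem \ref{thm:zfc}(1). For (3), apply Theorem \ref{thm:zfc}(2) with $\kappa=\w_2$ in Brendle's model of $\cof(\N)=\w_2<\mathfrak a=\w_3$, which is used in \cite[Section 6.1]{SZ19} to obtain $\nik<\mathfrak a$.
\end{proof}

\subsection{The Nikodym property without the Grothendieck property}

Under the avoidance property, conditions (3) and (4) of Theorem \ref{thm:main} are equivalent. In general they are not. Zapletal \cite{Zap14} found a $\sigma$-ideal $\I$, $\sigma$-generated by closed sets, such that $\IP_\I$ adds an infinitely equal real but no Cohen real. Theorems \ref{thm:ie} and \ref{thm:closed}(2) give the following.

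\begin{corollary}
There is a proper forcing extension in which every infinite ground model $\sigma$-complete Boolean algebra, in particular $\wp(\w)^V$, has the Nikodym property but not the Grothendieck property.
\end{corollary}

Iterating Zapletal's forcing adds Cohen reals, so this does not separate $\nik$ from $\gr$. We leave open the following case of \cite[Question 6.10]{SZ19}.

\begin{question}
Is it consistent that $\nik<\gr$?
\end{question}

\end{document}
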